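\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Deg}{\texttt{Degree}}
\newcommand{\RE}{\texttt{RandEdge}}
\newcommand{\Nbr}{\texttt{Neighbour}}
\newcommand{\Trial}{\texttt{Trial}}
\newcommand{\Est}{\texttt{Estimate}}

\title{Estimating the Average Degree of a Graph without Parameter Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chanda: the average degree $d$ of a graph of arboricity $\alpha$ can be estimated within a factor $1\pm\eps$ from $\widetilde O(\alpha/(\eps^2d))$ \Deg{} queries and $\widetilde O(1/\eps^2)$ \RE{} queries in expectation, with no graph parameter given in advance. We show that three random edges and one geometric waiting time yield an unbiased estimator of $1/d$ with relative variance at most $7$ and expected cost $O(\alpha/d)$. One application of Chebyshev's inequality then proves the theorem. No parameter is searched for, and the logarithmic factors in both bounds disappear.
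\end{abstract}

\section{Introduction}

Approximating the average degree from a few queries is one of the oldest tasks in sublinear graph algorithms. Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m\ge1$ edges. Write $d_v$ for the degree of a vertex $v$, and $d=2m/n$ for the average degree. The \emph{degree of an edge} $e=\{u,v\}$ is $d_e=\min(d_u,d_v)$. The \emph{arboricity} $\alpha$ is the least number of forests that partition $E$. Given $\eps\in(0,1)$, we want an estimate $\widehat d\in(1\pm\eps)d$. Two queries are available, and each call uses fresh randomness.
\begin{itemize}
\item \Deg$(v)$ reports $d_v$. With no argument, \Deg$()$ reports the degree of a uniformly random vertex.
\item \RE$()$ reports the two endpoints of a uniformly random edge.
\end{itemize}

Feige~\cite{Feige} obtained a $(2+\eps)$-approximation from degree queries alone. Goldreich and Ron~\cite{GR} reached $1\pm\eps$ by adding \Nbr{} queries, which reveal a neighbour of a given vertex. With the same queries and a known bound $\alpha$ on the arboricity, Eden, Ron and Seshadhri~\cite{ERS} reduced the cost to $\alpha/d$, up to $\mathrm{poly}(\eps^{-1}\log n)$ factors. Eden and Seshadhri~\cite{ES} recently gave a short analysis of that algorithm with cost $O(\alpha/(\eps^2d))$. It uses the known bound to start a halving search for $d$.

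Random edges make the bound on $\alpha$ unnecessary. Eden, Rubinfeld and Vasilyan~\cite{ERV} showed this by testing a doubling sequence of guesses, in a model with \Nbr{} queries and known $n$. For unknown $n$, following work of Beretta and T\v{e}tek~\cite{BT} and of Beretta, Chakrabarty and Seshadhri~\cite{BCS}, Chanda~\cite{Chanda} obtained the $\alpha/d$ bound from \Deg{} and \RE{} alone. Chanda's algorithm searches first for a degree threshold and then for a rough value of $d$. Much of its analysis controls the chance, and the cost, of either search stopping at the wrong time. This suggests a question.

\begin{center}
\fbox{\emph{Can the same guarantee be proved with no search at all?}}
\end{center}

We show that it can. Section~\ref{sec:results} states the results, and Section~\ref{sec:ideas} explains the ideas and their sources. Section~\ref{sec:prelim} proves the one fact about arboricity that we need. Section~\ref{sec:alg} gives the algorithm and its analysis.

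\section{Overview of Our Results}\label{sec:results}

The first result is the main theorem of~\cite{Chanda} (Theorem~1 there), with its $\mathrm{poly}(\log\alpha)$ factors removed. Isolated vertices are allowed, and the standing assumption $m=\Omega(n)$ of that paper is not needed.

\begin{theorem}[General Graphs]\label{thm:main}
There is an algorithm that, given only $\eps\in(0,1)$ and the two queries above, returns $\widehat d\in(1\pm\eps)d$ with probability at least $9/10$. It uses $O(\alpha/(\eps^2d))$ \Deg{} queries in expectation, and $O(1/\eps^2)$ \RE{} queries on every run.
\end{theorem}

The other upper bound featured in~\cite{Chanda} follows in a few lines, also without logarithms. The lower bounds of that paper are separate results, which we do not revisit.

\begin{theorem}[No Isolated Vertices]\label{thm:noiso}
For graphs without isolated vertices, the same accuracy and success probability can be achieved with $O(\eps^{-2}\min(d,\alpha/d))$ \Deg{} and \RE{} queries in expectation, again given only $\eps$.
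\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
\hline
 & Eden--Seshadhri~\cite{ES} & Chanda~\cite{Chanda} & Theorem~\ref{thm:main}\\\hline
Query besides \Deg{} & \Nbr{} & \RE{} & \RE{}\\
Parameter supplied & bound on $\alpha$ & none & none\\
Searches & for $d$ & for a threshold, then $d$ & none\\
Means estimated & one & two & one\\
Tail bounds & Markov, Chebyshev & Markov, Chebyshev, Chernoff & Chebyshev\\
Extra factor in cost & none & $\mathrm{poly}(\log\alpha)$ & none\\\hline
\end{tabular}
\caption{The ingredients of three proofs of an $\alpha/(\eps^2d)$ bound.}\label{tab:compare}
\end{table}

\begin{remark}
\textbf{What becomes simpler:} Table~\ref{tab:compare} compares our argument with~\cite{Chanda}, the only earlier proof of the theorem that we know, and with~\cite{ES}, the shortest proof we know of a related bound. Both take union bounds over the stages of a search. Our algorithm averages a fixed number of independent copies of one random variable. Its analysis computes two moments and an expected cost, and has a single failure event.
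\end{remark}

\section{Overview of Techniques and Key Ideas}\label{sec:ideas}

\subsection{Setup and Notation}

Given an integer threshold $\tau\ge1$, call a vertex $v$ \emph{light} if $d_v\le\tau$, and put
\[
\rho(\tau)=\frac1{2m}\sum_{v:\,d_v\le\tau}d_v .
\]
A \emph{random endpoint} is obtained by calling \RE$()$ and choosing one of the two endpoints with a fair coin. It equals $v$ with probability $d_v/(2m)$, so it is light with probability $\rho(\tau)$.

\subsection{Upper Bound}

\noindent\textbf{Two Coins:} The first coin shows heads if a random endpoint is light, so its bias is $\rho=\rho(\tau)$. The second draws a uniform vertex $v$, and shows heads with probability $d_v/\tau$ if $v$ is light and never otherwise. Its bias is $p=\rho d/\tau$, so the ratio of the biases determines $d$. This ratio identity and the first coin are Chanda's~\cite{Chanda}. A similar thresholded ratio appears in~\cite{BT}, and both are instances of the bridge sampling identity~\cite{MW}. The second coin is the rejection step in the edge sampler of Eden and Rosenbaum~\cite{ER}.

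\medskip
\noindent\textbf{One Waiting Time:} We estimate neither bias. We toss the first coin once. Only if it shows heads do we toss the second coin, until that too shows heads. The expected number of tosses of the second coin is $\rho/p=\tau/d$. As the unknown $\rho$ cancels, this one identity gives both an unbiased estimator of $1/d$ and its cost.

Estimating a reciprocal by a waiting time is Haldane's inverse sampling~\cite{Haldane}; see also~\cite{DKLR,BT}. Fan and Shin~\cite{FS} use a related cancellation for edge counting. Inside a doubling search, they bound the cost of a wait using the probability of passing a test that precedes it.

\medskip
\noindent\textbf{A Random Threshold:} The estimator is unbiased for \emph{every} $\tau$ with $\rho(\tau)>0$. Its cost is proportional to $\tau$, and its relative variance is at most $2/\rho(\tau)$. There is thus no need to certify a threshold. A random one will do, provided that $\E[\tau]=O(\alpha)$ and $\E[1/\rho(\tau)]=O(1)$. The larger of the degrees of two random edges has both properties. This choice of threshold, and the merging of the two coins into one unbiased estimator, are what the present paper adds.

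\section{Preliminaries}\label{sec:prelim}

Arboricity enters only through the following classical lemma, whose standard proof we include.

\begin{lemma}[Chiba and Nishizeki~\cite{CN}]\label{lem:cn}
We have $\frac1m\sum_{e\in E}d_e\le2\alpha$ and $d\le2\alpha$.
\end{lemma}

\begin{proof}
Partition $E$ into $\alpha$ forests, root every tree, and assign each edge to its endpoint farther from the root. Each vertex receives at most $\alpha$ edges, so $m\le\alpha n$, that is, $d\le2\alpha$. An edge $e$ assigned to $v$ has $d_e\le d_v$, so $\sum_e d_e\le\alpha\sum_v d_v=2\alpha m$.
\end{proof}

We use two facts from probability. A geometric variable with parameter $p>0$, which counts independent attempts up to and including the first success, has mean $1/p$ and second moment $(2-p)/p^2\le2/p^2$. Chebyshev's inequality states that $\Pr[|Y-\E Y|>t]\le\mathrm{Var}[Y]/t^2$ for $t>0$.

\section{The Algorithm}\label{sec:alg}

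\subsection{The Building Block}

\begin{algorithm}[ht]
\caption{\Trial$()$}
\begin{algorithmic}[1]
\State $e\gets\RE()$; \ $f\gets\RE()$; \ $\tau\gets\max(d_e,d_f)$ \Comment{2 \RE{}, 4 \Deg{}}
\State $w\gets$ a fresh random endpoint; \ $N\gets0$ \Comment{1 \RE{}}
\If{$\Deg(w)\le\tau$} \Comment{1 \Deg{}}
  \Repeat
    \State $N\gets N+1$; \ $x\gets\Deg()$; \ $j\gets\mathrm{Unif}\{1,\dots,\tau\}$ \Comment{$N$ \Deg{} in total}
  \Until{$j\le x\le\tau$}
\EndIf
\State \Return $X\gets N/\tau$
\end{algorithmic}
\end{algorithm}

A call to \Trial{} makes $3$ \RE{} queries and $5+N$ \Deg{} queries. We analyse its threshold first, and then its output.

\begin{lemma}[The Threshold]\label{lem:threshold}
In \Trial{}, $\rho(\tau)$ is always positive, $\E[\tau]\le4\alpha$, and $\E[1/\rho(\tau)]\le4$.
\end{lemma}

\begin{proof}
Since $\tau\le d_e+d_f$, Lemma~\ref{lem:cn} gives $\E[\tau]\le4\alpha$.

List the edges as $e_1,\dots,e_m$ in nondecreasing order of degree, breaking ties arbitrarily. The larger of the indices of $e$ and $f$ equals $i$ with probability $(2i-1)/m^2$. In that case $\tau=d_{e_i}$, so each of $e_1,\dots,e_i$ has a light endpoint, and $\rho(\tau)\ge i/(2m)>0$. Therefore
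\[
\E\left[\frac1{\rho(\tau)}\right]\le\sum_{i=1}^m\frac{2i-1}{m^2}\cdot\frac{2m}{i}\le4.\qedhere
\]
\end{proof}

\begin{lemma}[One Trial]\label{lem:trial}
In \Trial{}, $\E[X]=1/d$, $\E[X^2]\le8/d^2$, and $\E[N]\le4\alpha/d$.
\end{lemma}

\begin{proof}
Condition on $\tau$ and write $\rho=\rho(\tau)$. With probability $1-\rho$ the loop is skipped and $N=0$. Otherwise $N$ is geometric with parameter
\[
p=\Pr[j\le x\le\tau]=\sum_{v:\,d_v\le\tau}\frac1n\cdot\frac{d_v}{\tau}=\frac{2m\rho}{n\tau}=\frac{\rho d}{\tau}>0 .
\]
Hence
\[
\E[N\mid\tau]=\frac{\rho}{p}=\frac{\tau}{d},
\qquad
\E[N^2\mid\tau]\le\frac{2\rho}{p^2}=\frac{2\tau^2}{\rho d^2}.
\]
As $X=N/\tau$, this gives $\E[X\mid\tau]=1/d$ and $\E[X^2\mid\tau]\le2/(\rho d^2)$. All three claims follow by averaging over $\tau$ and applying Lemma~\ref{lem:threshold}.
\end{proof}

\subsection{Estimating without Advice}

\begin{algorithm}[ht]
\caption{\Est$(\eps)$}
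\begin{algorithmic}[1]
\State $\overline X\gets$ the average output of $k=\lceil300/\eps^2\rceil$ independent calls to \Trial$()$
\State \Return $\widehat d\gets1/\overline X$ (or $0$ if $\overline X=0$)
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \Est$(\eps)$. By Lemma~\ref{lem:trial}, $Y=d\,\overline X$ has mean $1$ and variance at most $7/k$. Chebyshev's inequality gives
\[
\Pr\left[|Y-1|>\frac\eps2\right]\le\frac{28}{k\eps^2}\le\frac{28}{300}<\frac1{10}.
\]
Outside this event $Y\ge1/2$, and so $|\widehat d/d-1|=|1-Y|/Y\le\eps$.

There are exactly $3k=O(1/\eps^2)$ \RE{} queries. By Lemma~\ref{lem:trial} and $d\le2\alpha$, the expected number of \Deg{} queries is at most $k(5+4\alpha/d)\le14k\alpha/d=O(\alpha/(\eps^2d))$.
\end{proof}

\subsection{Final Bounds}

For Theorem~\ref{thm:noiso} we follow~\cite{Chanda} in adding the harmonic estimator of~\cite{BT}, here written as a waiting time. We combine the two algorithms by the standard device of interleaving.

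\begin{proof}[Proof of Theorem~\ref{thm:noiso}]
Draw a random endpoint $w$ and accept it with probability $1/d_w$. This costs two queries. As no vertex is isolated, the acceptance probability is $\sum_v\frac{d_v}{2m}\cdot\frac1{d_v}=1/d$. The number of draws up to the first acceptance thus has mean $d$ and variance at most $d^2$. Let algorithm $\mathcal B$ return the average of $k=\lceil300/\eps^2\rceil$ independent such counts. It makes $2kd$ queries in expectation. By Chebyshev's inequality, its output lies outside $(1\pm\eps)d$ with probability at most $1/300$.

Run \Est$(\eps)$ and $\mathcal B$ alternately, one query at a time, and return the first answer produced. This answer can be wrong only if one of the two algorithms, run to completion, is wrong. That has probability at most $28/300+1/300<1/10$. If the complete runs make $Q_1$ and $Q_2$ queries, the combination makes at most $2\min(Q_1,Q_2)$. Its expected cost is therefore at most $2\min(\E Q_1,\E Q_2)=O(\eps^{-2}\min(\alpha/d,d))$.
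\end{proof}

\begin{remark}
\textbf{Higher confidence:} For odd $r$, the median of $r$ independent runs is wrong only if more than half of the runs are wrong. This has probability at most $2^r10^{-r/2}\le2^{-r/2}$. Both theorems therefore hold with success probability $1-\delta$, for any $\delta\in(0,1/2)$, at $O(\log(1/\delta))$ times the cost.
\end{remark}

\end{document}
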